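\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm, mathabx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\stepcounter{section}\bigskip
  \begin{center}{\bf\large \thesection. #1}\end{center}}
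\newcommand{\subheading}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\bf\Large Subordination distributions and the roots}

\vspace{6pt}

{\bf\Large of finite free convolutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p,q$ be monic real-rooted polynomials of degree $d$, with root
distributions $\mu_p,\mu_q$. Marcus, Spielman and Srivastava showed
that $\mu_p\boxplus\mu_q$ controls the largest root of the finite free
convolution $p\boxplus_d q$. We prove that it controls every root: when
$\mu_p\boxplus\mu_q$ is cut into $d$ consecutive pieces of mass $1/d$,
the $j$-th root lies in the $j$-th piece. More precisely, the
Kolmogorov distance between the finite and the free convolution is
always less than $1/d$, and we identify the best constant in every
degree. Similar bounds hold for multiplicative convolution and for
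repeated differentiation. We also prove that, in the bulk, the roots of
$p\boxplus_d q$ become locally equally spaced as $d\to\infty$. The main
tool is the splitting of a free convolution into its two subordination
distributions.
\end{abstract}

\heading{Introduction and statements of results}

\noindent
The finite free convolutions are binary operations on polynomials of a
fixed degree. They go back to Walsh and Szeg\H{o} \cite{W22,S22}.
Marcus, Spielman and Srivastava \cite{MSS22} identified them as the
expected characteristic polynomials of sums and products of randomly
rotated matrices, and they have since been the basis of a finite
version of free probability (see e.g.\ \cite{M21,AP18,GSS26}).

The goal of this paper is to determine how accurately free convolution
predicts the individual roots of a finite free convolution. Throughout,
$d\ge2$ is an integer.

\begin{definition}\label{def:1.1}
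For a $d\times d$ matrix we use the normalized permanent
$\Per(M_{ij})=\frac1{d!}\sum_{\sigma\in S_d}\prod_i M_{i\sigma(i)}$.
For $p(x)=\prod_{i=1}^d(x-a_i)$ and $q(x)=\prod_{j=1}^d(x-b_j)$ put
\[
(p\boxplus_d q)(x)=\Per(x-a_i-b_j),\qquad
(p\boxtimes_d q)(x)=\Per(x-a_ib_j).
\]
The {\em root distribution} of $p$ is $\mu_p=\frac1d\sum_i\delta_{a_i}$.
The Kolmogorov distance between probability measures on $\bR$ is
$\Kol(\mu,\nu)=\sup_x|\mu((x,\infty))-\nu((x,\infty))|$.
\end{definition}

\begin{remark}
Two kinds of comparison between $\boxplus_d$ and $\boxplus$ are known.

$1^o$ In fixed degree, the main inequality of \cite{MSS22} implies that
the largest root of $p\boxplus_d q$ is at most the right endpoint of
the support of $\mu_p\boxplus\mu_q$. This inequality underlies the
construction of Ramanujan graphs in \cite{MSS18}. The problem of finding
bounds for the interior roots was taken up by Leake and Ryder
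\cite{LR18}.

$2^o$ As $d\to\infty$, the operation $\boxplus_d$ converges to
$\boxplus$. This was proved for moments in \cite{M21,AP18}, with an
expansion of each moment in powers of $1/d$ in \cite{AGP23}. For
convergence under weaker hypotheses, or in Kolmogorov distance, see
\cite{JKM25,F25}. These results do not locate individual roots. To our
knowledge no rate of order $1/d$ in Kolmogorov distance was known for
general $p$ and $q$.
\end{remark}

Our main result settles both the interior root problem and the rate of
convergence. It involves a constant $c_d\in[\frac12,1)$, which is given
in terms of zeros of Jacobi polynomials in Definition \ref{def:3.4}.

\begin{theorem}\label{thm:1.3}
For all monic real-rooted polynomials $p,q$ of degree $d$,
\begin{equation}\label{eqn:1.1}
\Kol\bigl(\mu_{p\boxplus_d q},\ \mu_p\boxplus\mu_q\bigr)
\le\frac{c_d}{d}<\frac1d .
\end{equation}
For every $d$, the first inequality is an equality for some $p,q$ whose
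roots all belong to $\{0,1\}$.
\end{theorem}

\begin{corollary}\label{cor:1.4}
Let $\lambda_1\le\cdots\le\lambda_d$ be the roots of $p\boxplus_d q$,
and let $\rho=\mu_p\boxplus\mu_q$. Then every $\lambda_j$ belongs to the
support of $\rho$, and
\[
\rho\bigl((-\infty,\lambda_j]\bigr)>\frac{j-1}d,\qquad
\rho\bigl((-\infty,\lambda_j)\bigr)<\frac jd .
\]
\end{corollary}

In particular no root falls in a gap of the support. The multiplicative
convolutions behave in the same way.

\begin{theorem}\label{thm:1.5}
Let $p,q$ be monic of degree $d$.

$1^o$ If $p$ has real roots and $q$ has non-negative roots, then
(\ref{eqn:1.1}) and Corollary \ref{cor:1.4} hold with
$\boxtimes_d,\boxtimes$ in place of $\boxplus_d,\boxplus$.

$2^o$ If the roots of $p$ and $q$ lie on the unit circle, then
$|\mu_{p\boxtimes_d q}(I)-(\mu_p\boxtimes\mu_q)(I)|\le 2c_d/d$ for every
arc $I$.
\end{theorem}

\begin{corollary}\label{cor:1.6}
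Let $p$ be real-rooted of degree $d$ and let $1\le k<d$. Let $\rho$ be
the image of $\mu_p^{\boxplus d/k}$ under $x\mapsto kx/d$. Then the root
distribution of the derivative $p^{(d-k)}$ is at Kolmogorov distance
less than $1/k$ from $\rho$.
\end{corollary}

The asymptotic form of Corollary \ref{cor:1.6} originates in work of
Steinerberger \cite{St19} and was proved in \cite{HK23,AGP23}. Kiselev
and Tan \cite{KT22} track individual roots of trigonometric polynomials
whose initial roots closely follow a smooth positive density. The
corollary needs no hypothesis on the roots or on the ratio $k/d$.

The method also reaches below the scale $1/d$. We write $G_\mu$ for the
Cauchy transform of $\mu$, and $F_\mu=1/G_\mu$.

\begin{theorem}\label{thm:1.7}
Let $p_d,q_d$ be monic of degree $d$, with uniformly bounded real roots,
and suppose that $\mu_{p_d}\to\mu$ and $\mu_{q_d}\to\nu$ weakly. Assume
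that neither of $\mu,\nu$ is a point mass, and that one of them has at
least three points in its support. Let $x\in\bR$ be such that
$G=\lim_{\eps\downarrow0}G_{\mu\boxplus\nu}(x+i\eps)$ exists and belongs
to $\bC\setminus\bR$, and let $\varrho=-\frac1\pi\im G$ be the density
of $\mu\boxplus\nu$ at $x$. Denote the ordered roots of
$p_d\boxplus_d q_d$ by $\lambda^{(d)}_j$. If $\lambda^{(d)}_{j(d)}\to x$,
then
\[
d\,\bigl(\lambda^{(d)}_{j(d)+1}-\lambda^{(d)}_{j(d)}\bigr)
\longrightarrow 1/\varrho .
\]
\end{theorem}

By a theorem of Gorin and Marcus \cite{GM20}, $\boxplus_d$ is the
$\beta=\infty$ case of the addition of random matrices. Theorems
\ref{thm:1.3} and \ref{thm:1.7} are thus the $\beta=\infty$ counterparts
of the bulk convergence rate of \cite{BES17} and of the bulk
universality of \cite{CL19}. For differentiation, the tendency towards
equal spacing was studied by Farmer and Rhoades \cite{FR05}.

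\begin{remark}
The proofs use subordination, which is studied in several variables by
Nica \cite{N09}. There the two subordination functions of
$\mu\boxplus\nu$ are replaced by distributions $\mu\boxright\nu$ and
$\nu\boxright\mu$, which are studied as functions of $\mu$ and $\nu$.
They split the convolution at the level of $\eta$-series:
\begin{equation}\label{eqn:1.2}
\eta_{\mu\boxright\nu}+\eta_{\nu\boxright\mu}=\eta_{\mu\boxplus\nu}
\end{equation}
(Proposition 1.11 of \cite{N09}). We need only the one-variable case,
which goes back to \cite{V93,B98,BB07,L07}.

We apply this splitting to the matrix $(z-a_i-b_j)$. It provides row and
column factors which bring the matrix to the form $(1-\alpha_i\beta_j)$,
with $\sum\alpha_i=\sum\beta_j=0$. The product of the factors is exactly
the free prediction for $(p\boxplus_d q)(z)$. The error in counting roots
is therefore the argument of one permanent, and all our results come
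from the next theorem.
\end{remark}

\begin{definition}
A pair $(\alpha,\beta)\in\bC^d\times\bC^d$ is {\em admissible} if
$\sum_i\alpha_i=\sum_j\beta_j=0$ and there are bounded open discs
$D_1,D_2\subset\bC$ such that $\alpha_i\in\partial D_1$ and
$\beta_j\in\partial D_2$ for all $i,j$, and $1\notin D_1\cdot D_2$. We
put
\[
R(\alpha,\beta)=\Per(1-\alpha_i\beta_j),\qquad
\Sigma_d=\{re^{i\theta}\mid r\ge0,\ |\theta|\le\pi c_d\}.
\]
\end{definition}

\begin{theorem}\label{thm:1.10}
$R(\alpha,\beta)\in\Sigma_d$ for every admissible pair $(\alpha,\beta)$.
\end{theorem}

\begin{remark}
$1^o$ Several ingredients have precedents. The factorization through
centered free elements is the device of Haagerup \cite{H97}. Formula
(\ref{eqn:2.4}) below is of the same kind as the formula of
\cite{BBGSS24} for Jacobi matrices on trees. Scaling to a doubly
stochastic matrix is a standard way to estimate non-negative permanents.
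Reducing the number of distinct roots of an extremal polynomial is in
the spirit of the pinching argument of \cite{MSS22}, although the
deformation used here is different. The use of Sturm comparison for
Jacobi zeros is classical (Chapter VI of \cite{Sz75}).

$2^o$ We do not address the Horn-type inequalities conjectured in
\cite{LR18}. Also, for $n$ summands, iterating Theorem \ref{thm:1.3}
gives the bound $(n-1)/d$, because free convolution with a fixed measure
does not increase Kolmogorov distance \cite{BV93}. We do not know whether
the factor $n-1$ can be removed.
\end{remark}

\begin{remark}
{\em (Organization of the paper.)} Section 2 reviews the background and
derives the factorizations. Section 3 treats two-point distributions and
defines $c_d$. Section 4 reduces the general case to that one, and proves
Theorems \ref{thm:1.10} and \ref{thm:1.5}.2. Section 5 derives the
bounds on the real line, and Section 6 proves Theorem \ref{thm:1.7}.
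\end{remark}

\heading{Background and notations}

\subheading{2A. Polynomials and permanents}

\begin{remark}\label{rem:2.1}
We write $\bC^\pm$ for the open upper and lower half-planes, $\bD$ for
the open unit disc and $\bT$ for its boundary.

If $\ell(a,b)$ is affine in each variable, then $\Per(\ell(a_i,b_j))$ is
symmetric and multi-affine in the $a_i$, and also in the $b_j$. It is
therefore bilinear in the coefficients of $p$ and $q$. For instance, with
$e_k$ the elementary symmetric polynomials,
\begin{equation}\label{eqn:2.1}
(p\boxtimes_d q)(x)=\sum_{k=0}^d(-1)^k\binom dk^{-1}e_k(a)\,e_k(b)\,x^{d-k}.
\end{equation}
We use the following theorems of Walsh and Szeg\H{o} \cite{W22,S22}. If
$p,q$ are real-rooted then so is $p\boxplus_d q$. If moreover the roots
of $q$ are non-negative, then $p\boxtimes_d q$ is real-rooted. If the
roots of $p,q$ lie on $\bT$, then so do those of $p\boxtimes_d q$.
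\end{remark}

\begin{lemma}\label{lem:2.2}
Let $(\alpha,\beta)$ be admissible, with $\alpha\ne0$ and $\beta\ne0$.
Then $0\in D_1\cap D_2$ and $\|\alpha\|\,\|\beta\|\le1$, where
$\|\alpha\|^2=\frac1d\sum_i|\alpha_i|^2$.
\end{lemma}

\begin{proof}
The origin is the barycenter of points of $\partial D_1$ which are not
all equal, so $0\in D_1$. Likewise $0\in D_2$. Write
$D_j\cap\bR=(-s_j,t_j)$. If $D_1$ has center $c$ and radius $r$, then
$\|\alpha\|^2=r^2-|c|^2=s_1t_1$, and similarly $\|\beta\|^2=s_2t_2$. The
condition $1\notin D_1\cdot D_2$ forces $s_1s_2\le1$ and $t_1t_2\le1$.
\end{proof}

\subheading{2B. Subordination on the real line}

\begin{remark}
Let $\mu,\nu$ be compactly supported probability measures on $\bR$. The
subordination functions $\omega_1=F_{\nu\boxright\mu}$ and
$\omega_2=F_{\mu\boxright\nu}$ are analytic self-maps of $\bC^+$, with
$\omega_j(z)/z\to1$ as $z\to i\infty$. Their defining property, together
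with (\ref{eqn:1.2}), says that $F=F_{\mu\boxplus\nu}$ satisfies
\begin{equation}\label{eqn:2.2}
F(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))=\omega_1(z)+\omega_2(z)-z
\end{equation}
(see \cite{BB07} and Remark 6.1 of \cite{N09}). We also recall that
$\mu\boxplus\nu$ has no atoms if $\mu(\{s\})+\nu(\{t\})\le1$ for all
$s,t$ \cite{BV98}.

Finally, $z\mapsto\im\log(z-t)$ is the Poisson integral of
$\pi1_{(-\infty,t)}$. Hence for compactly supported probability measures
$\rho,\rho'$ one has
\begin{equation}\label{eqn:2.3}
\sup_{z\in\bC^+}\Bigl|\,\im\int\log(z-t)\,(\rho-\rho')(dt)\Bigr|
=\pi\Kol(\rho,\rho').
\end{equation}
\end{remark}

\begin{proposition}\label{prop:2.4}
Let $p,q$ be real-rooted, and put
$\Phi(z)=d\int\log(z-t)\,(\mu_p\boxplus\mu_q)(dt)$. For $z\in\bC^+$, with
$\omega_1,\omega_2,F$ associated to $\mu_p,\mu_q$ and evaluated at $z$,
the numbers
\[
\alpha_i=1-\frac{F}{\omega_1-a_i},\qquad
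\beta_j=1-\frac{F}{\omega_2-b_j}
\]
form an admissible pair, and
$(p\boxplus_d q)(z)\,e^{-\Phi(z)}=R(\alpha,\beta)$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eqn:2.4}
\Phi=\sum_i\log(\omega_1-a_i)+\sum_j\log(\omega_2-b_j)-d\log F .
\end{equation}
Indeed, by (\ref{eqn:2.2}) the right-hand side has derivative
$d(\omega_1'+\omega_2'-F')/F=d/F=\Phi'$, and the difference of the two
sides tends to $0$ at $i\infty$.

Consider the M\"obius maps $\alpha(a)=1-F/(\omega_1-a)$ and
$\beta(b)=1-F/(\omega_2-b)$. The first two equalities in (\ref{eqn:2.2})
give $\sum\alpha_i=\sum\beta_j=0$. The third gives
\begin{equation}\label{eqn:2.5}
1-\alpha(a)\beta(b)=\frac{F\cdot(z-a-b)}{(\omega_1-a)(\omega_2-b)} .
\end{equation}
This is non-zero for $a,b\in\bC^-$, so we may take $D_1=\alpha(\bC^-)$ and
$D_2=\beta(\bC^-)$. Taking permanents in (\ref{eqn:2.5}) and using
(\ref{eqn:2.4}) completes the proof.
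\end{proof}

\subheading{2C. Subordination on the circle}

\begin{notation}\label{not:2.5}
For $a,b\in\bT^d$ let $\mu_a,\mu_b$ be their empirical measures. For
$z,w\in\bD$ put
\[
P_{a,b}(z)=\Per(1-za_ib_j),\qquad
\Phi_{a,b}(z)=d\int\log(1-zt)\,(\mu_a\boxtimes\mu_b)(dt),
\]
\[
h_a(w)=\Bigl(\sum_i\frac{a_i}{1-wa_i}\Bigr)\Big/
\Bigl(\sum_i\frac1{1-wa_i}\Bigr).
\]
Then $wh_a(w)=1-\bigl(\frac1d\sum_i(1-wa_i)^{-1}\bigr)^{-1}$ is the
$\eta$-series of $\mu_a$. It takes values in $\bD$ because
$\re(1-wa_i)^{-1}>\frac12$, so $|h_a|\le1$ by the Schwarz lemma. By
looking at poles one sees that $h_a$ is constant only if all the $a_i$
are equal.

For $0<|z|<1$, the map $u\mapsto zh_b(zh_a(u))$ sends $\bD$ into a
compact subset of $\bD$. It thus has a unique fixed point, at which its
derivative has modulus less than $1$. So the system
\begin{equation}\label{eqn:2.6}
v=zh_a(u),\qquad u=zh_b(v)
\end{equation}
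has a unique solution $(u,v)\in\bD^2$, and $|z^2h_a'(u)h_b'(v)|<1$. By
the implicit function theorem the solution is analytic in $z$ and smooth
in $(a,b)$. These are the multiplicative subordination functions of
\cite{B98,BB07}.
\end{notation}

\begin{proposition}\label{prop:2.6}
With the above notation, $(u,v)$ is a critical point of
\[
S(u,v)=\sum_i\log(1-ua_i)+\sum_j\log(1-vb_j)-d\log(1-uv/z),
\]
and the critical value is $\Phi_{a,b}(z)$. The numbers
\begin{equation}\label{eqn:2.7}
\alpha_i=\frac{za_i-v}{1-ua_i},\qquad \beta_j=\frac{b_j-u/z}{1-vb_j}
\end{equation}
form an admissible pair, and
$P_{a,b}(z)\,e^{-\Phi_{a,b}(z)}=R(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Each of the conditions $\partial_uS=0$ and $\sum\alpha_i=0$ is a
rewriting of $v=zh_a(u)$, and similarly for the other equation in
(\ref{eqn:2.6}). View (\ref{eqn:2.7}) as defining M\"obius maps
$\alpha(\cdot),\beta(\cdot)$. By expanding, one checks that
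\begin{equation}\label{eqn:2.8}
(1-uv/z)(1-zAB)=(1-uA)\bigl(1-\alpha(A)\beta(B)\bigr)(1-vB)
\end{equation}
for any contractions $A,B$, commuting or not.

Take for $A,B$ free unitaries with distributions $\mu_a,\mu_b$ with
respect to a trace $\mathrm{tr}$. For small $z$ all the factors in
(\ref{eqn:2.8}) are close to $1$, so $\mathrm{tr}\circ\log$ is additive
on them. Since $\alpha(A),\beta(B)$ are free and centered,
$\mathrm{tr}\log(1-\alpha(A)\beta(B))=0$. Thus $\Phi_{a,b}(z)=S(u,v)$ for
small $z$, and for all $z$ by analytic continuation.

For scalars, (\ref{eqn:2.8}) shows that the discs $\alpha(\bD)$ and
$\beta(\bD)$ make the pair admissible. Taking permanents gives the last
assertion.
\end{proof}

\heading{Two-point distributions, via Sturm comparison}

\noindent
This section proves Theorem \ref{thm:1.10} when each of $\alpha,\beta$
takes two values.

\begin{notation}
Fix integers $1\le k\le l\le d/2$, and put
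\[
m=l-k,\quad n=d-k-l,\quad s=\sqrt{(d-k)/k},\quad t=\sqrt{(d-l)/l},
\]
so that $s\ge t\ge1$. Let $\widehat\alpha$ have $k$ entries $s$ and $d-k$
entries $-1/s$. Let $\widehat\beta$ have $l$ entries $t$ and $d-l$ entries
$-1/t$. Both vectors have sum $0$ and norm $1$. Define
$R_{k,l}(\tau)=R(\tau\widehat\alpha,\widehat\beta)$.

Put $K=(s+1/s)(t+1/t)$ and
\[
x(\tau)=\frac{\tau+1/\tau+s/t+t/s}{K},\qquad
J(x)=\sum_{j=0}^k(-1)^j\binom kj\binom lj\binom dj^{-1}x^{k-j}.
\]
The map $x(\cdot)$ sends $\bD$ bijectively onto the complement, in the
Riemann sphere, of the interval $[x_-,x_+]\subset[0,1]$, where
$x_\pm=x(\pm1)$. From
\begin{equation}\label{eqn:3.1}
\frac{s/t-t/s}{K}=\frac md,\qquad \frac{st-1/(st)}{K}=\frac nd
\end{equation}
we get $x_+x_-=m^2/d^2$ and $(1-x_+)(1-x_-)=n^2/d^2$. Hence
\[
Q(x):=d^2x(1-x)-m^2(1-x)-n^2x=d^2(x_+-x)(x-x_-).
\]
\end{notation}

\begin{lemma}\label{lem:3.2}
One has
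\[
R_{k,l}(\tau)=(K\tau)^k\Bigl(1+\frac{t\tau}s\Bigr)^m
\Bigl(1-\frac\tau{st}\Bigr)^nJ(x(\tau)).
\]
For $0\le\varphi\le\pi$ let
\[
\theta(\varphi)=k\varphi+m\arg\bigl(1+te^{i\varphi}/s\bigr)
+n\arg\bigl(1-e^{i\varphi}/(st)\bigr),
\]
where a term with coefficient $0$ is omitted. Then $\theta$ increases
from $0$ to $k\pi$. As a function of $x=x(e^{i\varphi})$ it satisfies
\[
\frac{d\theta}{dx}=-\frac{\sqrt{Q(x)}}{2x(1-x)} .
\]
\end{lemma}

\begin{proof}
The matrix $(1-\tau\widehat\alpha_i\widehat\beta_j)$ has four constant
blocks, with entries
\[
E_{11}=1-st\tau,\quad E_{12}=1+s\tau/t,\quad
E_{21}=1+t\tau/s,\quad E_{22}=1-\tau/(st).
\]
They satisfy
\begin{equation}\label{eqn:3.2}
E_{12}E_{21}=K\tau x,\qquad E_{11}E_{22}=K\tau(x-1).
\end{equation}
For generic $\tau$ the matrix is therefore a row and column scaling of
the block matrix with entries $x-1,x,x,x$. By (\ref{eqn:2.1}) the latter
has normalized permanent $x^{d-k}J(x)$. The product of all the scaling
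factors is $(E_{12}/x)^k(E_{21}/x)^l(E_{22}/x)^n$, and the first formula
follows.

For real $r$, the derivative of $\arg(1+re^{i\varphi})$ is
$\frac12-\frac{1-r^2}{2|1+re^{i\varphi}|^2}$. With (\ref{eqn:3.1}) this
gives
\[
\theta'(\varphi)=\frac d2-\frac{m^2}{2dx}-\frac{n^2}{2d(1-x)}
=\frac{Q(x)}{2d\,x(1-x)} .
\]
It remains to note that the derivative of $x(e^{i\varphi})$ is
$-\sqrt{Q(x)}/d$.
\end{proof}

\begin{lemma}\label{lem:3.3}
The zeros of $J$ are $x(e^{i\varphi_j})$, $1\le j\le k$, where
$(j-1)\pi<\theta(\varphi_j)<j\pi$.
\end{lemma}

\begin{proof}
Comparing coefficients shows that $J$ solves the Jacobi equation
\[
x(1-x)J''+\bigl(m+1-(m+n+2)x\bigr)J'+k(k+m+n+1)J=0 .
\]
Use the variable $y=\log(x/(1-x))$, and denote $y$-derivatives by dots.
For $U=x^{m/2}(1-x)^{n/2}J$ the equation becomes
\[
\ddot U+\Bigl(\frac Q4+\frac d2\,x(1-x)\Bigr)U=0 .
\]
On $x_-<x<x_+$ put $w=Q^{-1/4}$ and $V=w\sin\theta$. Since
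$\dot\theta=-\frac12\sqrt Q$, we have $\ddot V=(\ddot w/w-Q/4)V$. The
functions
\[
x-x_-=\frac{(1-x_-)e^y-x_-}{1+e^y},\qquad
x_+-x=\frac{x_+-(1-x_+)e^y}{1+e^y}
\]
are log-concave in $y$. So $w$ is log-convex, and $\ddot w\ge0$. The
Wronskian $W=\dot UV-U\dot V$ satisfies
\begin{equation}\label{eqn:3.3}
\dot W=-\Bigl(\frac d2\,x(1-x)+\frac{\ddot w}w\Bigr)UV .
\end{equation}

We claim that $W\to0$ as $x\to x_\pm$. If the endpoint lies in $(0,1)$,
then near it $\sin\theta=O(Q^{3/2})$ and $\dot w=O(Q^{-5/4})$. If it is
$0$ or $1$, then $\sin\theta=O(Q^{1/2})$ and $\dot w=O(Q^{-1/4})$. In both
cases $V$ and $\dot V$ are $O(Q^{1/4})$, while $U$ and $\dot U$ are
bounded. This proves the claim.

Suppose $U$ has no zero on the $y$-interval where
$(j-1)\pi<\theta<j\pi$. After changing signs we may assume $U,V>0$ there.
Then $W\le0$ at the left end and $W\ge0$ at the right end. But $W$ is
strictly decreasing by (\ref{eqn:3.3}), a contradiction. So each of these
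$k$ intervals contains a zero of $J$, and $J$ has degree $k$.
\end{proof}

\begin{definition}\label{def:3.4}
Let $c_d$ be the largest of the numbers
\[
\theta(\varphi_j)/\pi-(j-1),\qquad j-\theta(\varphi_j)/\pi,
\]
over all $1\le j\le k\le l\le d/2$. Lemma \ref{lem:3.3} gives
$\frac12\le c_d<1$.
\end{definition}

\begin{proposition}\label{prop:3.5}
The polynomials $R_{k,l}$ have no zeros in $\bD$, and
\[
\max_{k,l}\ \sup_{\tau\in\bD}|\arg R_{k,l}(\tau)|=\pi c_d .
\]
If $(\alpha,\beta)$ is admissible and each of $\alpha,\beta$ takes exactly
two values, then $R(\alpha,\beta)\in\Sigma_d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:3.3},
\[
(K\tau)^kJ(x(\tau))=\prod_{j=1}^k
(1-\tau e^{i\varphi_j})(1-\tau e^{-i\varphi_j}).
\]
So $R_{k,l}$ has no zeros in $\bD$, by Lemma \ref{lem:3.2}. The branch of
its argument which vanishes at $0$ is a bounded harmonic function, odd
under complex conjugation. At $\tau=e^{i\varphi}$ with $0<\varphi<\pi$,
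the $j$-th factor above has argument $\varphi$ if $\varphi<\varphi_j$,
and $\varphi-\pi$ if $\varphi>\varphi_j$. The boundary value of
$\arg R_{k,l}$ is thus
$\theta(\varphi)-\pi\,\#\{j\mid\varphi_j<\varphi\}$. Since $\theta$ is
increasing, the formula for the supremum follows.

Now let $\alpha,\beta$ take two values each. Up to permuting entries and
exchanging the two vectors, they are multiples of
$\widehat\alpha,\widehat\beta$ for some $k,l$. Then
$R(\alpha,\beta)=R_{k,l}(\tau)$, where $|\tau|=\|\alpha\|\,\|\beta\|\le1$
by Lemma \ref{lem:2.2}.
\end{proof}

\begin{remark}
For $k=l=d/2$ one has $\theta=k\varphi$, and $J(x(e^{i\varphi}))$ is a
multiple of the Legendre polynomial $P_k(\cos\varphi)$. As $k\to\infty$,
$k\varphi_1$ tends to the first positive zero $2.4048\ldots$ of the
Bessel function $J_0$ (Section 8.1 of \cite{Sz75}). Hence
$0.765<\sup_dc_d\le1$.
\end{remark}

\heading{The general case, via subordination}

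\noindent
We work on the circle, where the space of configurations is compact. By
Remark \ref{rem:2.1}, $P_{a,b}$ has no zeros in $\bD$. Let $\log P_{a,b}$
be the branch vanishing at $0$, and put
\[
\Delta_z(a,b)=\im\bigl(\log P_{a,b}(z)-\Phi_{a,b}(z)\bigr).
\]
For fixed $z$ this is a smooth function on $\bT^d\times\bT^d$. It vanishes
when all the $a_i$, or all the $b_j$, are equal, since both convolutions
are then the same rotation.

\begin{proposition}\label{prop:4.1}
Let $0<|z|<1$. If $a$ takes at least three values and $b$ takes at least
two, then $(a,b)$ is not a local extremum of $\Delta_z$.
\end{proposition}

\begin{proof}
Suppose it is a local extremum, with $a_1,a_2,a_3$ distinct, and let
$(u,v)$ solve (\ref{eqn:2.6}). We will deform $a$ so that the finite
convolution contributes nothing to the change of $\Delta_z$, while the
free convolution contributes either sign.

Write $\prod_i(1-a_iw)=g(w)r(w)$, where $g(w)=\prod_{i\le3}(1-a_iw)$. Fix
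$\zeta$ with $\zeta^2=-a_1a_2a_3$. For $c\in\bC$ put
\[
f(w)=\zeta\,(w-u)(1-\bar uw)(c+\bar cw).
\]
Then $f(u)=0$. Since $|u|<1$, the number
\[
\delta:=\frac{f'(u)}{g(u)}=\frac{\zeta(1-|u|^2)(c+\bar cu)}{g(u)}
\]
takes every complex value as $c$ varies.

Both $g(e^{i\varphi})$ and $f(e^{i\varphi})$ are real multiples of
$\zeta e^{3i\varphi/2}$, and the zeros of $g$ are simple. So for small
real $\eps$ the cubic $g+\eps f$ has three simple zeros on $\bT$. We
obtain a smooth curve $a(\eps)$ in $\bT^d$, with $a(0)=a$ and
\[
\prod_i(1-a_i(\eps)w)=\frac{(g(w)+\eps f(w))\,r(w)}{1+\eps f(0)} .
\]
Let $(u_\eps,v_\eps)$ solve (\ref{eqn:2.6}) for $(a(\eps),b)$.

By (\ref{eqn:2.1}) there is a linear functional $L$, depending only on $b$
and $z$, such that $P_{a',b}(z)=L\bigl(\prod_i(1-a_i'w)\bigr)$ for all
$a'$. Consequently
\begin{equation}\label{eqn:4.1}
\Delta_z(a(\eps),b)-\Delta_z(a,b)
=\im\log\Bigl(1+\eps\,\frac{L(fr)}{L(gr)}\Bigr)-\im\Psi(\eps),
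\end{equation}
where $\Psi(\eps)=\Phi_{a(\eps),b}(z)+\log(1+\eps f(0))-\Phi_{a,b}(z)$. By
Proposition \ref{prop:2.6}, $\Psi(\eps)+\Phi_{a,b}(z)$ is the value of
$S+\log(1+\eps f/g)$ at its critical point $(u_\eps,v_\eps)$, with $f/g$
evaluated at the first variable. Hence
\begin{equation}\label{eqn:4.2}
\Psi'(\eps)=\frac{f(u_\eps)}{g(u_\eps)+\eps f(u_\eps)} .
\end{equation}
In particular $\Psi'(0)=0$. The derivative of (\ref{eqn:4.1}) at $0$ must
vanish, so $L(fr)/L(gr)$ is real. The first term on the right-hand side
of (\ref{eqn:4.1}) is then zero for {\em all} small $\eps$.

It remains to expand $\Psi$. Let $\gamma$ be the logarithmic derivative of
$\prod_i(1-a_iw)$. Then $h_a(w)=\gamma(w)/(w\gamma(w)-d)$. Along our
curve, the $\eps$-derivative of $\gamma(u)$ at $0$ is $(f/g)'(u)=\delta$.
So the $\eps$-derivative of $h_{a(\eps)}(u)$ at $0$ is $C_1\delta$, with
$C_1=-d/(u\gamma(u)-d)^2\ne0$. Differentiating (\ref{eqn:2.6}) gives
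\[
v_\eps-v=\frac{zC_1}{1-z^2h_a'(u)h_b'(v)}\,\eps\delta+O(\eps^2).
\]
The function $h_b$ is not constant. Let $N\ge1$ be the order of the zero
of $h_b-h_b(v)$ at $v$. Since $u_\eps=zh_b(v_\eps)$, we get
$u_\eps-u=C_2(\eps\delta)^N+O(\eps^{N+1})$, where $C_2\ne0$ does not depend
on $c$. Now (\ref{eqn:4.2}) yields
\[
\Psi(\eps)=\frac{C_2}{N+1}(\eps\delta)^{N+1}+O(\eps^{N+2}).
\]
By choosing $\delta$ we can give $\im(C_2\delta^{N+1})$ either sign. So
(\ref{eqn:4.1}) takes both signs for arbitrarily small $\eps>0$, which is
a contradiction.
\end{proof}

\begin{corollary}\label{cor:4.2}
$|\Delta_z(a,b)|\le\pi c_d$ for all $z\in\bD$ and $a,b\in\bT^d$.
\end{corollary}

\begin{proof}
Fix $z\ne0$ and choose $(a,b)$ maximizing $|\Delta_z|$. We may assume that
the maximum is positive, so each of $a,b$ takes at least two values. By
Proposition \ref{prop:4.1} and the symmetry between $a$ and $b$, each
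takes exactly two. For this pair, Propositions \ref{prop:2.6} and
\ref{prop:3.5} show that $P_{a,b}\,e^{-\Phi_{a,b}}$ maps all of $\bD$ into
$\Sigma_d\setminus\{0\}$. Its value at $0$ is $1$, and $c_d<1$. So its
continuous argument is the principal one, which is bounded in modulus by
$\pi c_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.5}.2]
Let $\chi=\mu_{p\boxtimes_d q}-\mu_p\boxtimes\mu_q$. Then
$\Delta_z(a,b)=d\int\arg(1-zt)\,\chi(dt)$. We may assume that the
endpoints $t_1,t_2$ of $I$ are not atoms of $\chi$; the general case
follows by taking limits. One has $\arg(1-e^{i\psi})=(\psi-\pi)/2$ for
$0<\psi<2\pi$. So the function
$t\mapsto\arg(1-\bar t_1t)-\arg(1-\bar t_2t)$ equals $\pm\pi1_I$ plus a
constant. The radial limits of $\Delta_z$ at $\bar t_1$ and $\bar t_2$
therefore differ by $\pm\pi d\,\chi(I)$, and Corollary \ref{cor:4.2}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.10}]
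If $\alpha=0$ or $\beta=0$ then $R(\alpha,\beta)=1$. Otherwise
$0\in D_1\cap D_2$, so $r\overline{D_j}\subset D_j$ for $0<r<1$. As
$\Sigma_d$ is closed, we may replace $(\alpha,\beta)$ by $(r\alpha,r\beta)$
and assume that $1\notin\overline{D_1}\cdot\overline{D_2}$.

Then $\overline{D_1}$ and $1/\overline{D_2}$ are disjoint closed discs on
the Riemann sphere. So there are $z\in(0,1)$ and a M\"obius map $T$ which
carries $\{|w|\le1\}$ onto the first, and $\{|w|\ge1/z\}\cup\{\infty\}$
onto the second. The zero of $T$ is interior to the first of these sets,
and its pole is interior to the second. Thus
\[
T(w)=C\,\frac{zw-v}{1-uw},\qquad |u|,|v|<z .
\]
Define $a_i,b_j\in\bT$ by $\alpha_i=T(a_i)$ and $1/\beta_j=T(1/(zb_j))$.
Then $\alpha_i/C$ and $C\beta_j$ are given by the expressions
(\ref{eqn:2.7}). The conditions $\sum\alpha_i=\sum\beta_j=0$ say that
$(u,v)$ is the solution of (\ref{eqn:2.6}). By Proposition \ref{prop:2.6}
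and Corollary \ref{cor:4.2},
$R(\alpha,\beta)=P_{a,b}(z)\,e^{-\Phi_{a,b}(z)}\in\Sigma_d$.
\end{proof}

\heading{Location of the roots on the real line}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
For $z\in\bC^+$ put
\[
H(z)=d\int\log(z-t)\,(\mu_{p\boxplus_d q}-\mu_p\boxplus\mu_q)(dt).
\]
Proposition \ref{prop:2.4} and Theorem \ref{thm:1.10} give
$e^{H(z)}\in\Sigma_d$. Since $H\to0$ at $i\infty$ and $c_d<1$, continuity
forces $|\im H|\le\pi c_d$. Now (\ref{eqn:1.1}) follows from
(\ref{eqn:2.3}).

For the equality case, take $k,l$ at which the maximum in Definition
\ref{def:3.4} is attained. Let $p=x^{d-k}(x-1)^k$ and $q=x^{d-l}(x-1)^l$.
Then $e^{H(z)}=R_{k,l}(\tau)$, where
$\alpha_i\beta_j=\tau\widehat\alpha_i\widehat\beta_j$ and $|\tau|\le1$.
Computing $E_{11}E_{22}/(E_{12}E_{21})$ from (\ref{eqn:2.5}) and from
(\ref{eqn:3.2}) gives $x(\tau)=(z-1)^2$. So $\tau$ covers a dense subset of
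$\bD$ as $z$ runs through $\bC^+$. Proposition \ref{prop:3.5} then gives
$\sup|\im H|=\pi c_d$.
\end{proof}

\begin{lemma}\label{lem:5.1}
If $x$ is outside the support of $\rho=\mu_p\boxplus\mu_q$, then
$d\cdot\rho((x,\infty))$ is an integer.
\end{lemma}

\begin{proof}
This gap labelling is known, and we argue as in \cite{BBGSS24}. After
moving $x$ slightly, we may assume that $F$ is analytic, real and non-zero
on an interval around $x$. By (\ref{eqn:2.2}), $\im\omega_1$ and
$\im\omega_2$ tend to $0$ on this interval. So $\omega_1,\omega_2$ extend
to it by reflection, with real values. Then (\ref{eqn:2.4}) shows that
$e^{\Phi(x+i0)}$ is real, while $\im\Phi(x+i0)=\pi d\cdot\rho((x,\infty))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.4}]
There are at least $j$ roots in $(-\infty,\lambda_j]$ and at most $j-1$ in
$(-\infty,\lambda_j)$. So the two inequalities follow from
(\ref{eqn:1.1}). On an open interval disjoint from the support,
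$d\cdot\rho((x,\infty))$ is a constant integer. The number of roots larger
than $x$ differs from it by less than $1$, hence is constant too. Thus the
interval contains no root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.5}.1]
The Kolmogorov distance is lower semicontinuous under weak convergence.
To prove the bound we may therefore assume that the $a_i$ are distinct
and the $b_j$ are positive. For $x\in\bR$ let $q_x$ be the monic
polynomial with roots $-x/b_j$. Then
\[
(p\boxtimes_d q)(x)=b_1\cdots b_d\cdot(p\boxplus_d q_x)(0).
\]
The roots of $p\boxplus_d q_x$ are simple. This is clear if $\mu_{q_x}$ is
a point mass. Otherwise $\mu_p\boxplus\mu_{q_x}$ has no atoms, and
(\ref{eqn:1.1}) bounds every multiplicity by $2c_d<2$.

Let $N(x)$ be the number of positive roots of $p\boxplus_d q_x$. It equals
$d$ for very negative $x$, and $0$ for large $x$. It can change only at a
root of $p\boxtimes_d q$, and there by at most $1$. Since there are at
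most $d$ such roots, $N$ drops by exactly $1$ at each of $d$ distinct
roots. Away from them, $N(x)$ is thus the number of roots of
$p\boxtimes_d q$ larger than $x$.

Let $A,B$ be free selfadjoint elements of a tracial von Neumann algebra,
with distributions $\mu_p,\mu_q$. The operators $A-xB^{-1}$ and
$B^{1/2}AB^{1/2}-x$ are congruent. By the law of inertia their positive
spectral projections have the same trace, that is,
\[
(\mu_p\boxplus\mu_{q_x})((0,\infty))=(\mu_p\boxtimes\mu_q)((x,\infty)).
\]
Theorem \ref{thm:1.3}, applied to $p$ and $q_x$, now gives the bound.

The same congruence transfers Lemma \ref{lem:5.1} to $\boxtimes$ whenever
$B$ is invertible. In general we replace $B$ by $B+\eps$. For $x$ outside
the spectrum and small $\eps$, this does not change the trace of the
spectral projection of $(x,\infty)$. The proof of Corollary \ref{cor:1.4}
then applies without change.
\end{proof}

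\begin{proof}[Proof of Corollary \ref{cor:1.6}]
We may assume that $p$ is monic. For $q=x^{d-k}(x-1)^k$, formula
(\ref{eqn:2.1}) gives $p\boxtimes_d q=\frac{k!}{d!}\,x^{d-k}p^{(d-k)}$. The
description of compressions by a free projection (Lecture 14 of
\cite{NS06}) gives
$\mu_p\boxtimes\mu_q=(1-\frac kd)\delta_0+\frac kd\rho$. Apply Theorem
\ref{thm:1.5}.1, cancel the common term $(1-\frac kd)\delta_0$, and
multiply by $d/k$.
\end{proof}

\heading{Spacing of the roots in the bulk}

\begin{remark}
The construction in this section is related to the operator model in
Theorem 1.4 of \cite{N09}. It realizes $\mu\boxright\nu$ as the
distribution of $A+(1-P)B(1-P)$, where $P$ is the vacuum projection.
Suppose instead that $B$ is a Hermitian matrix with characteristic
polynomial $q$, and that $P$ is a uniformly random projection of rank
one. The expected characteristic polynomial of $(1-P)B(1-P)$ is then
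\[
\frac{xq'(x)}d=q(x)-\frac1d\,\frac{\partial}{\partial t}\Big|_{t=1}
\prod_j(x-tb_j).
\]
So in finite degree one sees the subordination distributions by dilating
the roots. We will use all three directions of M\"obius deformation at
once.
\end{remark}

\begin{notation}
Assume the hypotheses of Theorem \ref{thm:1.7}. After translating $q_d$
and $\nu$, we may suppose that $\lambda^{(d)}_{j(d)}=0$ and $x=0$. In this
section the $a_i$ are the roots of $p_d$, and the $b_j$ are the
{\em negatives} of the roots of $q_d$. For $w=(w_0,w_1,w_2)\in\bC^3$ put
\[
\ell_w(a,b)=b-a+w_0+w_1(a+b)+w_2ab,\qquad
f_d(w)=\Per\bigl(\ell_{w/d}(a_i,b_j)\bigr).
\]
Then $f_d$ is a real polynomial, and
$f_d(z,0,0)=(p_d\boxplus_d q_d)(z/d)$.

Let $\cC=\{y\in\bR^3\mid y_0>0,\ y_0y_2>y_1^2\}$ and $e=(1,0,1)$. A
{\em subcone} will mean an open convex cone $\cC'\ni e$ whose closure lies
in $\cC\cup\{0\}$. Let $\Lambda(\chi)=4\chi_0\chi_2-\chi_1^2$, and write
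$\Lambda(\cdot,\cdot)$ for the associated bilinear form. The dual cone of
$\cC$ is the closed forward light cone
$\cC^*=\{\chi\mid\chi_0,\chi_2\ge0,\ \Lambda(\chi)\ge0\}$.
\end{notation}

\begin{lemma}\label{lem:6.3}
With $E=\sum_kw_k\partial_k$, one has
\[
\Lambda(\partial)f_d=-\Bigl(1-\frac Ed\Bigr)\Bigl(1-\frac{E+1}d\Bigr)f_d .
\]
\end{lemma}

\begin{proof}
The $d$-th powers of linear polynomials span the polynomials of degree at
most $d$. By Remark \ref{rem:2.1} it thus suffices to treat
$f_d=\ell_{w/d}(a,b)^d$. In that case both sides equal
$-\frac{d-1}d(b-a)^2\,\ell_{w/d}(a,b)^{d-2}$.
\end{proof}

\begin{lemma}\label{lem:6.4}
There exist $u\in\bC^+$ and $v\in\bC^-$ with $1/(u-v)=G$, and analytic
functions $\phi_d$ converging uniformly to a function $\phi$ on a
neighbourhood of $0\in\bC^3$, with the following properties.

$1^o$ $\nabla\phi(0)=\xi$, where $\xi=(1,\,u+v,\,uv)/(u-v)$.

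$2^o$ Given a subcone $\cC'$ and $M>0$, for all large $d$ one has
\[
f_d(w)\,e^{-d\phi_d(w/d)}\in\Sigma_d\quad\mbox{whenever }
|w|<M,\ \im w\in\cC' .
\]
\end{lemma}

\begin{proof}
Apply (\ref{eqn:2.2}) to $\mu,\nu$ at $z=i\eps$. The supports are compact
and $F(i\eps)\to1/G$, so $\omega_1(i\eps)$ and $\omega_2(i\eps)$ stay
bounded. Let $(u,-v)$ be a limit point. Then $u-v=1/G\in\bC^+$, so one of
$u,-v$ lies in $\bC^+$. The maps $H_\mu=F_\mu-\mathrm{id}$ and
$H_\nu=F_\nu-\mathrm{id}$ send $\bC^+$ into itself, since $\mu,\nu$ are not
point masses. It follows from (\ref{eqn:2.2}) that both $u$ and $-v$ lie
in $\bC^+$, and that
\begin{equation}\label{eqn:6.1}
-v=H_\mu(u),\qquad u=H_\nu(-v).
\end{equation}
By the assumption on the supports, one of $H_\mu,H_\nu$ is not a M\"obius
map. The Schwarz--Pick lemma gives $|H_\mu'(u)H_\nu'(-v)|<1$, so the
solution $(u,v)$ of (\ref{eqn:6.1}) is non-degenerate.

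For $w$ near $0$ and $(U,V)$ near $(u,v)$, put $D(w)=1+w_0w_2-w_1^2$ and
\[
S_d(U,V;w)=\frac1d\sum_i\log(U-a_i)+\frac1d\sum_j\log(b_j-V)
-\log\bigl(-\ell_w(U,V)\bigr)+\log D(w).
\]
These functions converge locally uniformly as $d\to\infty$. At $w=0$, the
critical point equations of the limit are (\ref{eqn:6.1}), up to
non-vanishing factors. By the implicit function theorem, for large $d$
the function $S_d$ has a critical point $(U,V)$ near $(u,v)$, which is
analytic in $w$ on a fixed neighbourhood of $0$ and converges uniformly
there. Let $\phi_d(w)$ be the critical value. Differentiating in $w$ at
the critical point gives $1^o$.

At this critical point define
\[
\alpha(a)=\frac{\ell_w(a,V)}{a-U},\qquad
\beta(b)=\frac{\ell_w(U,b)}{D(w)(V-b)} .
\]
The critical point equations say that
$\sum\alpha(a_i)=\sum\beta(b_j)=0$. The identity
\[
\ell_w(a,b)\,\ell_w(U,V)-\ell_w(a,V)\,\ell_w(U,b)=D(w)(U-a)(V-b)
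\]
gives
\[
1-\alpha(a)\beta(b)=\frac{-\ell_w(U,V)}{D(w)(U-a)(b-V)}\ \ell_w(a,b).
\]
Therefore $\Per(\ell_w(a_i,b_j))\,e^{-d\phi_d(w)}=R(\alpha,\beta)$. The
pair is admissible, with discs $\alpha(\bC^-)$ and $\beta(\bC^+)$,
provided that $\ell_w$ has no zero in $\bC^-\times\bC^+$.

Now $\ell_w(a,b)=0$ means that $b=T(a)$, where
$T(a)=(a-w_0-w_1a)/(1+w_1+w_2a)$. For real $a$, and with $y=\im w$, the
imaginary part of the numerator times the conjugate of the denominator is
\[
-(y_0+2y_1a+y_2a^2)+O\bigl(|w|\,|y|\,(1+a^2)\bigr).
\]
This is negative when $y\in\cC'$ and $|w|$ is small. Then $\bC^+$ does not
meet the circle $T(\bR\cup\{\infty\})$. Since $T(i)\in\bC^+$, it does not
meet $T(\bC^-)$ either. Theorem \ref{thm:1.10}, applied at $w/d$, proves
$2^o$.
\end{proof}

Write $\xi=\xi'-i\kappa$ with $\xi',\kappa\in\bR^3$. Direct computation
gives
\begin{equation}\label{eqn:6.2}
\Lambda(\xi)=-1,\qquad
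\Lambda(\kappa)=-\frac{4\,\im u\,\im v}{|u-v|^2}>0,\qquad
\kappa_0=\pi\varrho>0 .
\end{equation}
So $\kappa$ lies in the interior of $\cC^*$.

\begin{lemma}\label{lem:6.5}
Every subsequence of $f_d/|f_d(ie)|$ has a further subsequence which
converges locally uniformly on $\bC^3$. The limit $f$ is real on $\bR^3$
and has the following properties.

$1^o$ $\Lambda(\partial)f=-f$.

$2^o$ On $\bR^3+i\cC$ one has $f(w)=e^{\xi\cdot w+\psi(w)}$, where $\psi$ is
analytic. For $\im w$ in any fixed subcone,
\[
|\psi(w)|\le C\log\bigl(2+|w|+|\im w|^{-1}\bigr).
\]

$3^o$ $e^{-\xi'\cdot w}f(w)$ is polynomially bounded on $\{|\im w|\le1\}$.
\end{lemma}

\begin{proof}
The function in Lemma \ref{lem:6.4}.2 is not identically zero and omits
the negative reals. By the open mapping theorem it has no zeros on the
indicated set. Let $\psi_d$ be its principal logarithm, so that
$|\im\psi_d|<\pi$. Using this bound on a slightly larger subcone, we get
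$|\nabla\psi_d(w)|\le C/|\im w|$. Integrate along the segments joining
$w$, $w+ite$, $ite$ and $ie$, where $t=1+|w|$. This gives
\begin{equation}\label{eqn:6.3}
|\psi_d(w)-\psi_d(ie)|\le C\log\bigl(2+|w|+|\im w|^{-1}\bigr)
\end{equation}
for $\im w\in\cC'$, $|w|<M$ and large $d$, with $C$ depending only on
$\cC'$. Moreover $d\phi_d(w/d)=d\phi_d(0)+\xi\cdot w+o(1)$ locally
uniformly. These two facts bound $g_d=f_d/|f_d(ie)|$ for $\im w\in\cC'$.
Since $g_d$ is real, they also bound it for $\im w\in-\cC'$.

For an arbitrary $w\in\bC^3$ consider the analytic disc
\[
w(\zeta)=\re w+L\zeta e+i(1-\zeta^2)\im w,\qquad|\zeta|\le1 .
\]
It satisfies $w(0)=w$ and
$\im w(e^{i\theta})=\sin\theta\,(Le+2\sin\theta\,\im w)$. If $L$ is large
compared with $1+|\im w|$ and $\sin\theta\ne0$, this vector lies in
$\pm\cC'$ and has norm at least $|\sin\theta|$. The function
$\log|g_d(w(\zeta))|$ is subharmonic, and $\log|\sin\theta|$ is
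integrable. Hence the $g_d$ are locally uniformly bounded on $\bC^3$, and
Montel's theorem applies.

Property $1^o$ follows from Lemma \ref{lem:6.3}, and $2^o$ from
(\ref{eqn:6.3}). For $3^o$, apply the same subharmonicity argument to
$e^{-\xi'\cdot w}f(w)$, using $2^o$ and a fixed $L$.
\end{proof}

\begin{proposition}\label{prop:6.6}
Every limit $f$ in Lemma \ref{lem:6.5} has the form
$Ae^{\xi\cdot w}+\bar Ae^{\bar\xi\cdot w}$, with a constant $A\ne0$.
\end{proposition}

\begin{proof}
On $\bR^3$, the function $\widetilde f=e^{-\xi'\cdot w}f$ is real and
tempered. Let $X$ be the support of its Fourier transform, with
$e^{i\chi\cdot w}$ corresponding to the frequency $\chi$. Then $X=-X$.

For each $y\in\cC$, Lemma \ref{lem:6.5} shows that the entire function
$e^{i\kappa\cdot w}\widetilde f$ is polynomially bounded on
$\bR^3+i[0,\infty)y$. Shifting the contour in the direction $y$, as in the
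Paley--Wiener theorem, shows that its Fourier transform is supported in
$\{\chi\mid\chi\cdot y\ge0\}$. Thus for $\chi\in X$ both $\kappa+\chi$ and
$\kappa-\chi$ belong to $\cC^*$.

On the other hand, the differential equation gives
$\Lambda(\xi'+i\chi)=-1=\Lambda(\xi'-i\kappa)$ for $\chi\in X$. Taking real
parts we get $\Lambda(\chi)=\Lambda(\kappa)$, that is,
$\Lambda(\kappa+\chi,\kappa-\chi)=0$. Two non-zero vectors of $\cC^*$ are
$\Lambda$-orthogonal only if they are parallel null vectors. This is
excluded, because $\Lambda(\kappa)>0$. So $X\subset\{\kappa,-\kappa\}$, and
\[
f(w)=A(w)e^{\xi\cdot w}+\bar A(w)e^{\bar\xi\cdot w},
\]
where $A\ne0$ is a polynomial and $\bar A$ has the conjugate coefficients.

Let $A_0$ be the top homogeneous part of $A$, of degree $N$. For
$w\in\bR^3+i\cC$ we have $\kappa\cdot\im w>0$, so
$t^{-N}e^{\psi(tw)}\to A_0(w)$ locally uniformly as $t\to\infty$. By
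Hurwitz's theorem and homogeneity, $A_0$ has no zeros on $\bR^3\pm i\cC$,
nor on $\cC$. For real $w$, all the roots of $\zeta\mapsto A_0(w+\zeta e)$
are therefore real. It follows that $A_0/A_0(e)$ has real coefficients.

The differential equation gives
$2\Lambda(\xi,\partial)A+\Lambda(\partial)A=0$. Its top-degree part is
$\Lambda(\xi,\partial)A_0=0$. Dividing by $A_0(e)$ and taking imaginary
parts, we find $\Lambda(\kappa,\partial)A_0=0$. But
$\Lambda(\kappa,\partial)$ is the derivative in the direction
$y=(2\kappa_2,-\kappa_1,2\kappa_0)$, and $y\in\cC$ by (\ref{eqn:6.2}).
Euler's identity at $y$ gives $NA_0(y)=0$, hence $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.7}]
Restrict to $w=(z,0,0)$, and recall that $\xi_0=G$. By Lemma \ref{lem:6.5}
and Proposition \ref{prop:6.6}, every subsequence has a further
subsequence along which suitable multiples of $(p_d\boxplus_d q_d)(z/d)$
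converge locally uniformly to $Ae^{Gz}+\bar Ae^{\bar Gz}$, with $A\ne0$.
The limit vanishes at $0$, and $\im G=-\pi\varrho$. Its zeros are
therefore simple and form the lattice $\varrho^{-1}\bZ$. By Hurwitz's
theorem, $d\,\lambda^{(d)}_{j(d)+1}\to1/\varrho$ along this subsequence, and
hence along the whole sequence.
\end{proof}

\end{document}
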